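\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Mader's Connectivity Problem for Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mader asked how many edges a graph can have when none of its subgraphs is $(k+1)$-connected. We solve the corresponding problem for matroids. For every prime power $q$ and all $m\ge k\ge 1$, we determine in every rank the largest size of a simple matroid that has no $U_{2,q+2}$-minor and no vertically $(k+1)$-connected restriction of rank greater than $m$. The maximum is attained by a $\mathrm{GF}(q)$-representable matroid. It is a linear function of the rank plus an eventually periodic term, and its slope is an explicit dyadic sum. For binary matroids and $m=k=2,3,4,5$, the slopes are $5/2$, $21/4$, $43/4$ and $173/8$. The upper bound combines a recursive decomposition along separations with a relative form of Kung's theorem, and the extremal matroids are glued from projective geometries along subspaces that are left as empty as possible.
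\end{abstract}

\section{Introduction}

Dense graphs contain highly connected subgraphs. The first quantitative statement of this kind is due to Mader~\cite{Mader72}, who showed in 1972 that average degree $4k$ forces a $(k+1)$-connected subgraph with more than $2k$ vertices. Seven years later he proposed the exact answer for the case in which the size of the subgraph is unrestricted.

\begin{conjecture}[Mader~\cite{Mader79}]\label{conj:mader}
Let $k\ge2$ and let $n$ be large. If no subgraph of an $n$-vertex graph $G$ is $(k+1)$-connected, then $e(G)\le\frac12(3k-1)(n-k)$.
\end{conjecture}

\noindent After work of Yuster~\cite{Yuster}, the bound $\frac{19}{12}k(n-k)$ was obtained by Bernshteyn and Kostochka~\cite{BK}. Carmesin~\cite{Carmesin} introduced separator trees and used them to show that $\frac{10}{3}k$ is the optimal replacement for $4k$ in Mader's theorem. Other thresholds for the size of the subgraph were studied by Krone~\cite{Krone}, and uniform hypergraphs by Ma, Xie and Zheng~\cite{MXZ}.

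Here we consider matroids, for which we follow the terminology of~\cite{Oxley} and write $\rk$ for the rank function. Subgraphs correspond to restrictions, and vertex connectivity corresponds to vertical connectivity. A matroid $M$ of rank greater than $k$ is \emph{vertically $(k+1)$-connected} if its ground set has no partition $(X_1,X_2)$ with
\begin{equation}\label{eq:sep}
\rk(X_1)<\rk(M),\qquad \rk(X_2)<\rk(M),\qquad \rk(X_1)+\rk(X_2)\le \rk(M)+k-1 .
\end{equation}
A connected graph on at least $k+2$ vertices is $(k+1)$-connected precisely when its cycle matroid has this property (see~\cite[Section 8.6]{Oxley}).

Since a line may have any number of points, some hypothesis is needed before density can force anything. The standard one is to exclude a long line as a minor. For an integer $q\ge2$, let $\U(q)$ be the class of matroids with no $U_{2,q+2}$-minor. It contains the $\mathrm{GF}(q)$-representable matroids when $q$ is a prime power, and $\U(2)$ is the class of binary matroids. Mader's problem then takes the following form, where $m\ge k\ge1$.
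\begin{quote}
Find the maximum size $F_q(r,k,m)$ of a simple rank-$r$ matroid in $\U(q)$ with no vertically $(k+1)$-connected restriction of rank greater than $m$.
\end{quote}
The case $m=k$ is the counterpart of Conjecture~\ref{conj:mader}, and the case $m>k$ is the counterpart of the problem of Carmesin and Krone.

Passing from a dense matroid to a highly connected one is a common step in extremal matroid theory. It is carried out for exponential density by Nelson~\cite{Nelson}, and for quadratic density by Geelen and Nelson~\cite{GN} and by Nelson and Walsh~\cite{NW}. The closest earlier work is that of Ge and Oxley~\cite{GO}. They studied simple matroids having no $3$-connected restriction with at least four elements, extending work of Bonnet et al.~\cite{Bonnet} on graphs. For binary matroids this is our case $m=k=2$. We have not seen a value for $F_q(r,k,m)$ proved or conjectured for any $k\ge3$.

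To state our results, put
\[
d=k-1,\qquad s=m-d,\qquad
[t]=\begin{cases}(q^t-1)/(q-1)&\text{if }t\ge0,\\ 0&\text{if }t<0,\end{cases}
\qquad j(b)=\max\bigl\{0,\min\{d,m-b\}\bigr\}.
\]
A pair $(a,b)$ of positive integers is \emph{admissible} if $a\ge\max\{b,s\}$. Define $w(\ell)=[d+\ell]$ for $1\le\ell\le s$, and for $\ell>s$ let
\begin{equation}\label{eq:rec}
w(\ell)=\max\bigl\{\,w(a)+w(b)-[j(b)]\ :\ (a,b)\text{ is admissible and }a+b=\ell\,\bigr\}.
\end{equation}
Our first theorem identifies the extremal function in every rank.

\begin{theorem}\label{thm:exact}
Let $q\ge2$, $m\ge k\ge1$ and $r\ge k$ be integers. Then
\[
F_q(r,k,m)\le w(r-d).
\]
If $q$ is a prime power, then equality holds and is attained by a $\mathrm{GF}(q)$-representable matroid.
\end{theorem}

The second theorem gives a closed form. For $\ell\ge1$, let
\begin{equation}\label{eq:p}
p(\ell)=\sum_{i\ge0}\frac{[m-2^i\ell]}{2^{i+1}},\qquad\text{and set}\qquad \alpha=\frac{[m]-p(s)}{s}.
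\end{equation}
The sum has finitely many nonzero terms, and $p(\ell)=0$ for $\ell\ge m$. Let $L$ be the least number of the form $2^is$, with $i\ge0$, that is at least $m$.

\begin{theorem}\label{thm:closed}
Let $q\ge2$, $m\ge k\ge1$ and $r\ge m$ be integers. Then
\[
F_q(r,k,m)\le\alpha(r-d)+p(r-d).
\]
If $q$ is a prime power, then the following also hold.
\begin{itemize}
\item There is equality whenever $r-d$ is of the form $2^is$ or is a multiple of $L$.
\item For all large $r$, the difference $\alpha(r-d)-F_q(r,k,m)$ depends only on $r$ modulo $L$.
\end{itemize}
\end{theorem}

Taking $m=k$, so that $s=1$, we obtain the matroid version of Conjecture~\ref{conj:mader}.

\begin{corollary}\label{cor:mader}
Let $M\in\U(q)$ be a simple matroid of rank $r\ge2k-1$. If
\[
|E(M)|>\Bigl([k]-\frac{[k-1]}{2}-\frac{[k-2]}{4}-\frac{[k-4]}{8}-\frac{[k-8]}{16}-\cdots\Bigr)(r-k+1),
\]
then $M$ has a vertically $(k+1)$-connected restriction of rank at least $k+1$. For every prime power $q$ and every $k\ge1$, this is best possible for infinitely many $r$.
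\end{corollary}

The obvious construction, in which copies of $\mathrm{PG}(k-1,q)$ are glued along common hyperplanes, has slope $[k]-[k-1]=q^{k-1}$. Corollary~\ref{cor:mader} shows that it is not optimal for any $k\ge2$. For $q=2$ and large $k$, the true slope is $(1.3588\ldots+o(1))\,2^{k-1}$.

\subsection{Organization and proof outline}
In Section~\ref{sec:tree} we split a matroid with no highly connected restriction of large rank into two parts, and then split the parts again, until only pieces of rank at most $m$ remain. This is the separator tree of Carmesin~\cite{Carmesin} in a matroid setting.

A matroid gains density when its two parts share few elements, and the main task is to limit this gain. We do so by bounding the number of elements that lie outside the closure of an arbitrary set, in terms of their rank modulo that set. Section~\ref{sec:atoms} proves such a bound for a single piece, and Section~\ref{sec:upper} carries it up the tree. In Section~\ref{sec:proofs} we evaluate the recurrence~\eqref{eq:rec} and deduce the upper bounds in both theorems. The matching matroids are built in Section~\ref{sec:construction}, and Section~\ref{sec:remarks} contains some remarks and open problems.

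\section{The separator tree}\label{sec:tree}

From now on $q$, $k$ and $m$ are fixed. We often use the fact that $[t+1]-[t]$ equals $q^t$ for $t\ge0$ and equals $0$ for $t<0$. In particular, $t\mapsto[t]$ is nondecreasing and convex on the integers. The function $j$ is nonincreasing, and $j(b)=d$ for $0\le b\le s$.

\begin{definition}
A set $X$ of elements of a matroid $M$ is \emph{decomposable} if $M|X$ has no vertically $(k+1)$-connected restriction of rank greater than $m$.
\end{definition}

Subsets of decomposable sets are decomposable. The next lemma allows us to work only with separations of the largest permitted order, provided that the two sides may overlap.

\begin{lemma}\label{lem:split}
Let $X$ be a decomposable set of rank $d+\ell$, where $\ell>s$. Then $X=X_1\cup X_2$ for some sets $X_1,X_2$ with
\[
\rk(X_1)=d+a,\qquad \rk(X_2)=d+b,\qquad a+b=\ell,\qquad a\ge b\ge1 .
\]
\end{lemma}

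\begin{proof}
Put $r=d+\ell$. Since $r>m$, the matroid $M|X$ is not vertically $(k+1)$-connected. By~\eqref{eq:sep}, we can write $X=X_1\cup X_2$, where both sets have rank at most $r-1$ and $\rk(X_1)+\rk(X_2)\le r+d$.

Choose such a pair with $\rk(X_1)+\rk(X_2)$ maximum. Suppose that this sum is less than $r+d$. As $r\ge m+1\ge d+2$, it is then less than $2(r-1)$, so some $X_i$ has rank at most $r-2$. Adding an element of $X\setminus\cl(X_i)$ to $X_i$ gives a better pair, a contradiction.

Thus the sum equals $r+d$. Since each rank is at most $r-1$, each is at least $d+1$. It remains to name the sets so that $X_1$ has the larger rank.
\end{proof}

Applying Lemma~\ref{lem:split} repeatedly produces a binary tree of subsets of $X$. Its leaves have rank at most $m$, and we call them \emph{atoms}. The inductions below run along this tree.

\section{Atoms}\label{sec:atoms}

The size of an atom is controlled by the following classical theorem.

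\begin{theorem}[Kung~\cite{Kung}]\label{thm:kung}
Let $q\ge2$ be an integer. Every simple rank-$t$ matroid in $\U(q)$ has at most $[t]$ elements.
\end{theorem}

We need a relative version. In a projective geometry of rank $t$, a subspace of codimension $c$ misses exactly $[t]-[t-c]$ points. The lemma says that no matroid in $\U(q)$ does better, even though the subspace need not exist in the matroid. Its proof adapts Kung's contraction argument.

\begin{lemma}\label{lem:atom}
Let $M\in\U(q)$, and let $X,Y\subseteq E(M)$ be such that $M|X$ is simple. If $t,c\ge0$ are integers with $\rk(X)\le t$ and $\rk(X\cup Y)\le\rk(Y)+c$, then
\[
|X\setminus\cl(Y)|\le[t]-[t-c].
\]
\end{lemma}

\begin{proof}
We use induction on $|Y|$. Replacing $X$ by $X\setminus\cl(Y)$ preserves the hypotheses, so we may assume that $X\cap\cl(Y)=\emptyset$.

If $\rk(Y)=0$, then $\rk(X)\le\min\{t,c\}$. Theorem~\ref{thm:kung} and convexity give $|X|\le[\min\{t,c\}]\le[t]-[t-c]$.

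Otherwise, take a nonloop $y\in Y$, and put $M'=M/y$ and $Y'=Y\setminus\{y\}$. Then $M'\in\U(q)$, the set $X$ is disjoint from $\cl_{M'}(Y')$, and
\[
\rk_{M'}(X\cup Y')-\rk_{M'}(Y')=\rk(X\cup Y)-\rk(Y)\le c .
\]

\medskip\noindent\textbf{Case 1:} $y\notin\cl(X)$. Here $M'|X=M|X$, and the result follows by induction applied to $M'$, $X$ and $Y'$.

\medskip\noindent\textbf{Case 2:} $y\in\cl(X)$. Here $t\ge1$ and $\rk_{M'}(X)\le t-1$. No element of $X$ is a loop of $M'$. A parallel class of $M'|X$ forms, together with $y$, a simple rank-$2$ restriction of $M$, so it has at most $q$ elements. Let $X'$ contain one element of each parallel class. By induction applied to $M'$, $X'$ and $Y'$,
\[
|X|\le q|X'|\le q[t-1]-q[t-1-c]\le\bigl([t]-1\bigr)-\bigl([t-c]-1\bigr).
\]
The last step uses that $q[u-1]\ge[u]-1$ for every integer $u$, with equality when $u\ge1$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

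We now extend Lemma~\ref{lem:atom} to all decomposable sets. Write $\mu(\ell)=\min\{d+\ell,m\}$ for the largest rank that an atom can have inside a set of rank $d+\ell$.

\begin{theorem}\label{thm:relative}
Let $M\in\U(q)$ be simple, and let $X$ be a decomposable set of rank $d+\ell$, where $\ell\ge1$. If $Y\subseteq E(M)$ and $c\ge1$ satisfy $\rk(X\cup Y)\le\rk(Y)+c$, then
\begin{equation}\label{eq:relative}
|X\setminus\cl(Y)|\le w(\ell)-[\mu(\ell)-c].
\end{equation}
\end{theorem}

\begin{proof}
We argue by induction on $\ell$, for all $Y$ and $c$ at once.

\medskip\noindent\textbf{The base case.} If $\ell\le s$, then $w(\ell)=[d+\ell]$ and $\mu(\ell)=d+\ell$. So~\eqref{eq:relative} is Lemma~\ref{lem:atom} with $t=d+\ell$.

\medskip\noindent\textbf{The induction step.} Let $\ell>s$, so that $\mu(\ell)=m$. Take $X_1,X_2,a,b$ from Lemma~\ref{lem:split}. Since $M$ has $X_1\subseteq\cl(X_1)$, we have
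\[
X\setminus\cl(Y)\ \subseteq\ \bigl(X_1\setminus\cl(Y)\bigr)\cup\bigl(X_2\setminus X_1\bigr).
\]
To use induction on the second set, we first move every element of $X\cap\cl(X_1)$ into $X_1$. This does not change the rank of $X_1$, and afterwards $X_2\setminus X_1=X_2\setminus\cl(X_1)$.

Now $\rk(X_1\cup Y)\le\rk(Y)+c$ and $\rk(X_2\cup X_1)=\rk(X_1)+b$. We apply the induction hypothesis to $(X_1,Y,c)$ and to $(X_2,X_1,b)$. As $[\mu(b)-b]=[j(b)]$, this gives
\begin{equation}\label{eq:two}
|X\setminus\cl(Y)|\le w(a)-[\mu(a)-c]+w(b)-[j(b)].
\end{equation}

\medskip\noindent\textbf{Case 1:} $a\ge s$. Then $(a,b)$ is admissible and $\mu(a)=m$. By~\eqref{eq:rec}, the right-hand side of~\eqref{eq:two} is at most $w(\ell)-[m-c]$.

\medskip\noindent\textbf{Case 2:} $a<s$. Then the right-hand side of~\eqref{eq:two} equals
\[
[d+a]-[d+a-c]+[d+b]-[d].
\]
Put $b'=a+b-s$, so that $1\le b'<b<s$. The pair $(s,b')$ is admissible, and hence $w(\ell)\ge[m]+[d+b']-[d]$. It therefore suffices to prove
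\begin{equation}\label{eq:exchange}
[d+b]-[d+b']\le\bigl([m]-[d+a]\bigr)-\bigl([m-c]-[d+a-c]\bigr).
\end{equation}
Since $c\ge1$ and $q\ge2$, the right-hand side of~\eqref{eq:exchange} is at least
\[
\sum_{i=d+a}^{m-1}\bigl(q^i-q^{i-1}\bigr)\ \ge\ \sum_{i=d+a-1}^{m-2}q^{i}.
\]
This is a sum of $s-a$ consecutive powers of $q$, the largest being $q^{m-2}$. The left-hand side of~\eqref{eq:exchange} is a sum of $b-b'=s-a$ consecutive powers of $q$, the largest being $q^{d+b-1}\le q^{m-2}$. This proves~\eqref{eq:exchange} and completes the induction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

In this section we prove the upper bound in Theorem~\ref{thm:exact} and derive Theorem~\ref{thm:closed} from Theorem~\ref{thm:exact}.

\begin{proof}[\bf Proof of the upper bound in Theorem~\ref{thm:exact}]
Let $M\in\U(q)$ be simple of rank $r\ge k$, and suppose that $E(M)$ is decomposable. Apply Theorem~\ref{thm:relative} with $X=E(M)$, $Y=\emptyset$, $\ell=r-d$ and $c=r$. Since $\cl(\emptyset)=\emptyset$ and $\mu(\ell)\le r$, we obtain $|E(M)|\le w(r-d)$.
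\end{proof}

The recurrence is evaluated with the help of the function $p$ from~\eqref{eq:p}. The use of a convex dyadic sum as a correction term, together with a doubling identity, follows Ma, Xie and Zheng~\cite[Section 3]{MXZ}. Their argument in turn extends one of Carmesin~\cite[Section 4]{Carmesin}.

Each summand of $p$ is nonnegative, nonincreasing and convex in $\ell$. Hence so is $p$, and in particular
\begin{equation}\label{eq:convex}
p(a)-p(a+t)\le p(b)-p(b+t)\qquad\text{for all }a\ge b\ge1\text{ and }t\ge0 .
\end{equation}
Shifting the index of summation gives
\begin{equation}\label{eq:double}
2p(\ell)=[m-\ell]+p(2\ell).
\end{equation}

\begin{lemma}\label{lem:small}
For $0\le t\le s$ we have $[d+t]-[d]+p(s)-p(s+t)\le\alpha t$.
\end{lemma}

\begin{proof}
Denote the left-hand side by $\varphi(t)$. Clearly $\varphi(0)=0$. By~\eqref{eq:double}, we have $p(s)-p(2s)=[d]-p(s)$, so $\varphi(s)=[m]-p(s)=\alpha s$. It is thus enough to show that $\varphi$ is convex.

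We have $\varphi(t+1)-\varphi(t)=q^{d+t}+\delta_t$, where $\delta_t=p(s+t)-p(s+t+1)$. Every numerator in the sum defining $p(s)$ is at most $[d]$, so $0\le\delta_t\le p(s)\le[d]<q^d$. Since $q^{d+t+1}-q^{d+t}\ge q^d$, these differences increase with $t$.
\end{proof}

\begin{lemma}\label{lem:value}
For every $\ell\ge s$ we have $w(\ell)\le\alpha\ell+p(\ell)$. Equality holds if $\ell$ is of the form $2^is$ or is a multiple of $L$. Moreover, $\alpha\ell-w(\ell)$ is periodic with period $L$ for large $\ell$.
\end{lemma}

\begin{proof}
For $\ell=s$, equality holds by the definition of $\alpha$. Let $\ell>s$, let $(a,b)$ attain the maximum in~\eqref{eq:rec}, and use induction on $\ell$.

If $b\ge s$, then $[j(b)]=[m-b]$. By~\eqref{eq:double} and~\eqref{eq:convex},
\[
w(\ell)\le\alpha\ell+p(a)+p(b)-[m-b]=\alpha\ell+p(a)-\bigl(p(b)-p(2b)\bigr)\le\alpha\ell+p(a+b).
\]
If $b<s$, then $w(b)-[j(b)]=[d+b]-[d]$. As $a\ge s$, Lemma~\ref{lem:small} and~\eqref{eq:convex} give
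\[
w(\ell)\le\alpha a+p(a)+\alpha b-\bigl(p(s)-p(s+b)\bigr)\le\alpha\ell+p(a+b).
\]
This proves the inequality.

Suppose that equality holds for some $\ell\ge s$. Using the admissible pair $(\ell,\ell)$ and~\eqref{eq:double}, we get
\[
w(2\ell)\ge2\alpha\ell+2p(\ell)-[m-\ell]=2\alpha\ell+p(2\ell).
\]
So equality holds for every $\ell=2^is$, and in particular $w(L)=\alpha L$.

Finally, let $\ell\ge L$. The pair $(\ell,L)$ is admissible and $j(L)=0$, so $w(\ell+L)\ge w(\ell)+\alpha L$. Along each residue class modulo $L$, the quantity $\alpha\ell-w(\ell)$ is therefore nonincreasing. It is nonnegative because $p(\ell)=0$, and it changes by integers because $\alpha L=w(L)$. Hence it is eventually constant on each class, and it vanishes on the multiples of $L$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:closed} and Corollary~\ref{cor:mader}]
The theorem follows from Theorem~\ref{thm:exact} and Lemma~\ref{lem:value} with $\ell=r-d$. For the corollary take $m=k$. The condition $r\ge2k-1$ says that $r-d\ge m$, so $p(r-d)=0$. Sharpness holds whenever $r-d$ is a multiple of $L$.
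\end{proof}

\section{Construction of the extremal matroids}\label{sec:construction}

It remains to prove the lower bound in Theorem~\ref{thm:exact}. Throughout this section $q$ is a prime power, and a \emph{point} of a vector space over $\F_q$ is a one-dimensional subspace. We start with a small case.

\begin{example}\label{ex:fano}
Let $q=2$ and $k=m=3$. Two Fano planes that share a line form a set of $11$ points in $\mathrm{PG}(3,2)$. The third plane through their common line contains a line $G$ that meets this set in a single point. Take two copies of the set and glue them along $G$, identifying these two points. The result has rank $6$ and $21=w(4)$ elements. By comparison, four Fano planes glued along full lines have rank $6$ and only $19$ elements.
\end{example}

Repeated gluing along sparsely occupied separators also produces Carmesin's extremal graphs~\cite{Carmesin}. In our setting we must find, at each stage, a $d$-dimensional subspace that meets all the atoms in one and the same small subspace. We obtain it from the kernel of a linear map that is carried through the construction. The gluing steps also have to come in a suitable order, which the next lemma provides.

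For $\ell>s$, let $b(\ell)$ be the largest $b$ such that $(\ell-b,b)$ is an admissible pair attaining the maximum in~\eqref{eq:rec}. For $\ell\le s$, let $b(\ell)=0$.

\begin{lemma}\label{lem:order}
Let $\ell>s$, $b=b(\ell)$ and $a=\ell-b$. Then $j(b(a))\ge j(b)$ and $j(b(b))\ge j(b)$.
\end{lemma}

\begin{proof}
The second inequality holds because $b(b)<b$. Suppose that the first fails, and put $b'=b(a)$ and $a'=a-b'$. Then $j(b')<j(b)\le d$, so $b'>b$ and $b'>s$. In particular $a>s$ and $a'\ge b'$, and
\[
w(\ell)=w(a')+w(b')+w(b)-[j(b')]-[j(b)].
\]
The pair $(b',b)$ is admissible, so $w(b'+b)\ge w(b')+w(b)-[j(b)]$. Let $b''=\min\{a',b'+b\}$. Then $b''\ge b'>s$, so $(\ell-b'',b'')$ is admissible. Its value in~\eqref{eq:rec} is
\[
w(a')+w(b'+b)-[j(b'')]\ \ge\ w(a')+w(b'+b)-[j(b')]\ \ge\ w(\ell).
\]
As $b''>b$, this contradicts the definition of $b(\ell)$.
\end{proof}

Fix subspaces $K_0\subset K_1\subset\dots\subset K_m=\F_q^m$ with $\dim K_i=i$.

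\begin{theorem}\label{thm:construction}
For every $\ell\ge1$ there exist an $\F_q$-vector space $V$ of dimension $d+\ell$, a set $E$ of points spanning $V$, a subspace $U\subseteq V$ and a linear map $\pi\colon V\to\F_q^m$ with the following properties.
\begin{itemize}
\item[(a)] Every point of $U$ belongs to $E$, the map $\pi$ is injective on $U$, and $\pi(V)=\pi(U)=K_{\mu(\ell)}$.
\item[(b)] Every point of $E$ that lies in $\pi^{-1}(K_{j(b(\ell))})$ lies in $U$.
\item[(c)] $|E|=w(\ell)$.
\item[(d)] $E$ is decomposable.
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $\ell$. If $\ell\le s$, take $V=U=K_{d+\ell}$, let $E$ consist of all its points, and let $\pi$ be the inclusion. All four properties are immediate.

Now let $\ell>s$, and put $b=b(\ell)$, $a=\ell-b$ and $j=j(b)$. Let $(V_1,E_1,U_1,\pi_1)$ and $(V_2,E_2,U_2,\pi_2)$ be given by induction for $a$ and for $b$, respectively.

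\medskip\noindent\textbf{Choosing the separator.} For $i=1,2$, let $T_i=U_i\cap\pi_i^{-1}(K_j)$. Since $j\le d$, property (a) shows that $\pi_i$ maps $T_i$ isomorphically onto $K_j$. By Lemma~\ref{lem:order} and property (b),
\begin{equation}\label{eq:trace}
\text{the points of $E_i$ in $\pi_i^{-1}(K_j)$ are exactly the points of $T_i$.}
\end{equation}
Property (a) also gives
\[
\dim\ker\pi_1=a-s\ \ge\ \dim\ker\pi_2=\max\{0,b-s\}\ \ge\ d-j .
\]
We may therefore choose a subspace $N_i\subseteq\ker\pi_i$ of dimension $d-j$. Put $G_i=T_i\oplus N_i$. This is a $d$-dimensional subspace of $\pi_i^{-1}(K_j)$.

\medskip\noindent\textbf{Gluing.} Let $\theta\colon G_1\to G_2$ be an isomorphism that maps $N_1$ onto $N_2$, maps $T_1$ onto $T_2$, and satisfies $\pi_2\theta=\pi_1$ on $T_1$. Then $\pi_2\theta=\pi_1$ on all of $G_1$. Define
\[
V=(V_1\oplus V_2)\big/\{(x,-\theta x):x\in G_1\}.
\]
We regard $V_1$ and $V_2$ as subspaces of $V$. Their intersection is $G_1=G_2$, and $T_1=T_2$. The dimension of $V$ is $(d+a)+(d+b)-d=d+\ell$. The maps $\pi_1$ and $\pi_2$ agree on $V_1\cap V_2$, so they have a common linear extension $\pi$ to $V$. Put $E=E_1\cup E_2$ and $U=U_1$. Clearly $E$ spans $V$.

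\medskip\noindent\textbf{Verifying the properties.} Property (a) holds because $a\ge s$, so that $\mu(a)=\mu(\ell)=m$. By~\eqref{eq:trace}, a point of $E$ in $\pi^{-1}(K_j)$ lies in $T_1=T_2\subseteq U$, which is (b).

By~\eqref{eq:trace} again, the points of $E_i$ in $V_1\cap V_2$ are exactly the points of $T_1$, for both values of $i$. This has two consequences. First,
\[
|E|=w(a)+w(b)-[j]=w(\ell),
\]
which is (c). Second, the points of $E$ in $V_i$ are exactly those of $E_i$.

To prove (d), suppose that $X\subseteq E$ is vertically $(k+1)$-connected and has rank greater than $m$. Let $X_1=X\cap E_1$ and $X_2=X\setminus E_1$. The spans of $X_1$ and $X_2$ meet inside $V_1\cap V_2$, so $\rk(X_1)+\rk(X_2)\le\rk(X)+d$. By~\eqref{eq:sep}, some $X_i$ has the same span as $X$. Then all points of $X$ lie in $V_i$, and hence $X\subseteq E_i$. This contradicts (d) for $E_i$.
\end{proof}

For $\ell=r-d$, the set $E$ represents a simple rank-$r$ matroid over $\F_q$ with $w(r-d)$ elements and no vertically $(k+1)$-connected restriction of rank greater than $m$. This completes the proof of Theorem~\ref{thm:exact}.

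\section{Concluding remarks}\label{sec:remarks}

We have determined the extremal function for highly connected restrictions in $\U(q)$, and among $\mathrm{GF}(q)$-representable matroids, for every prime power $q$.

When $q=k=m=2$, our bound is $\frac52(r-1)$ for $r\ge3$. A connected $n$-vertex graph has rank $n-1$, so this recovers the bound $\frac52n-5$ for graphs with no $3$-connected subgraph (see~\cite{Bonnet}). For larger $k$ the extremal matroids are much denser than the graphs in question, and our results give nothing new for Conjecture~\ref{conj:mader} itself. The reason that the matroid problem has an exact solution is visible in Section~\ref{sec:construction}. Every vertex of a separator in a graph belongs to some atom. A separator in a projective space, on the other hand, can avoid everything except a subspace common to all the atoms. The contribution of a single atom, which is all that Theorem~\ref{thm:relative} records, is then the whole truth.

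Density cannot be replaced by the matroid analogue of the chromatic number. Alon, Kleitman, Saks, Seymour and Thomassen~\cite{AKSST} proved that a graph of very large chromatic number has a highly connected subgraph of large chromatic number. The \emph{critical number} of a binary matroid is the least $t$ such that some linear map to $\F_2^t$ vanishes on none of its elements.

\begin{example}
Let $W=\F_2^n$ with $n\ge3$. For each nonzero $v\in W$, freely attach an $n$-dimensional space $W_v$ that meets $W$ in $\{0,v\}$. Choose a linear functional $f_v$ on $W_v$ with $f_v(v)=1$, and let $E_v=\{x\in W_v:f_v(x)=1\}\setminus\{v\}$. Put $E=\bigcup_vE_v$.

Consider a linear map from the ambient space to $\F_2^{n-2}$. It vanishes on some nonzero $v\in W$, and also on some $x\in W_v\setminus\{0,v\}$. One of $x$ and $x+v$ belongs to $E_v$. So $E$ has critical number at least $n-1$.

Now let $X\subseteq E$ be vertically $3$-connected, and choose $v$ with $X\cap E_v\ne\emptyset$. The span of $X\setminus E_v$ meets $W_v$ inside $\{0,v\}$, so $X\setminus E_v$ does not span $X$. By~\eqref{eq:sep}, the set $X\cap E_v$ must span $X$. Thus $X\subseteq E_v$, and $X$ has critical number $1$.
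\end{example}

We end with two cases that our method leaves open. The upper bounds above hold for every integer $q\ge2$, but the construction needs a field of order $q$. It also needs projective geometries, which regular matroids exclude.

\begin{problem}
Determine $F_q(r,k,m)$ when $q$ is not a prime power.
\end{problem}

\begin{problem}
Determine the largest size of a simple rank-$r$ regular matroid with no vertically $(k+1)$-connected restriction of rank greater than $k$. For large $r$, is it attained by a graphic matroid?
\end{problem}

\end{document}
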